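\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Kp}{K_{\rm per}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\par\medskip\noindent{\it Step #1.}}

\title[Two-gradient phase transitions in thin films]{Two-gradient phase transitions in thin films without structural assumptions}
\author{Claude}
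\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galv\~ao-Sousa and Millot studied a two-well energy with a second gradient perturbation of strength $\eps$ in a film of thickness $h$. They found its sharp interface limit for $h\lesssim\eps$ under structural conditions on the potential, and obtained partial results for $\eps\ll h$. We determine the $\Gamma$-limit in every regime, with no symmetry, monotonicity or isotropy condition. For $\eps\ll h$ the scales separate if the wells are compatible across a plane transversal to the film, and in all other cases the film is rigid. The main step shows that optimal transition layers can be chosen periodic along the interface. It applies to bulk bodies in every dimension, where it removes the evenness hypothesis from the periodic cell formula of Conti, Fonseca and Leoni.
\end{abstract}

\maketitle

\section{Introduction}

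A standard diffuse model for the transition between two solid phases is the functional
\[
\mathbf E_\eps(\mathbf u,\mathscr B)=\int_{\mathscr B}\frac1\eps W(\nabla\mathbf u)+\eps|\nabla^2\mathbf u|^2\,dx,
\]
where $W\ge0$ vanishes exactly at two matrices $A$ and $B$. Sharp interfaces between the phases must be planar, and they require $A-B$ to have rank one \cite{BJ}. The limit $\eps\to0$ was first studied by Conti, Fonseca and Leoni \cite{CFL}. Their lower bound involves an asymptotic optimal profile constant $K^\star$, and they showed that optimal profiles need not be one-dimensional. They identified $K^\star$ with a cell problem under either of two conditions: that $W$ is even in each tangential column, which gives a periodic cell problem, or that $W$ does not increase when these columns are set to zero, which gives a one-dimensional one. The extensions \cite{CH,DDFS} each keep a condition of one of these types. Deutsch \cite{De} obtained the periodic formula in two dimensions without symmetry, assuming instead a bound on $K^\star$ in terms of the geodesic distance between the wells. For frame indifferent energies, which we do not consider, see \cite{CS,DF}.

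In a thin film, phases which are incompatible in the bulk may coexist \cite{BhJ}, and the behavior depends on the ratio between the thickness and $\eps$ \cite{FFL}. The corresponding sharp interface problem was posed by Galv\~ao-Sousa and Millot \cite{GM}. Let $\omega\subset\R^2$ be bounded, open and convex, $I:=(-\frac12,\frac12)$ and $\Omega:=\omega\times I$. Rescaling $\frac1h\mathbf E_\eps(\cdot,\omega\times hI)$ to $\Omega$ gives
\[
F^h_\eps(u):=\int_\Omega\frac1\eps W(\nabla_hu)+\eps|\nabla_h^2u|^2\,dx,\qquad \nabla_h:=(\nabla',\tfrac1h\partial_3),\quad\nabla':=(\partial_1,\partial_2).
\]
For $(u,b)\in[L^1(\Omega;\R^3)]^2$ we set $\mathcal F^h_\eps(u,b):=F^h_\eps(u)$ if $u\in H^2(\Omega;\R^3)$ and $b=\frac1h\partial_3u$, and $\mathcal F^h_\eps(u,b):=+\infty$ otherwise. We assume that $W:\R^{3\times3}\to[0,\infty)$ is continuous and satisfies:
\begin{itemize}
\item[$(H_1)$] $\{W=0\}=\{A,B\}$, where $A\ne B$ and the matrices $A',B'$ formed by their first two columns satisfy $\operatorname{rank}(A'-B')\le1$;
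\item[$(H_2)$] $C^{-1}|\xi|^p-C\le W(\xi)\le C|\xi|^p+C$ for some $p\ge2$;
\item[$(H_3')$] $C^{-1}G(\dist(\xi,\{A,B\}))\le W(\xi)\le C\,G(\dist(\xi,\{A,B\}))$ for a convex function $G$ on $[0,\infty)$ with $G(r)>0$ for $r>0$, $G(2r)\le CG(r)$, and $G(r)=o(r)$ as $r\to0$.
\end{itemize}
The non-degeneracy hypothesis $(H_3)$ of \cite{GM} is the case $G(r)=r^p$. Condition $(H_3')$, which is modelled on one in \cite{CFL}, also admits $W(\xi)=|\xi-A|^2|\xi-B|^2$. After subtracting a linear map and rotating $\omega$ we may assume that
\begin{equation}\label{wells}
A=-B=(a,0,z),\qquad a,z\in\R^3.
\end{equation}
The limiting configurations form the class
\[
\mathscr C:=\big\{(u,b)\in W^{1,\infty}(\Omega;\R^3)\times L^\infty(\Omega;\R^3):(\nabla'u,b)\in BV(\Omega;\{\pm A\}),\ \partial_3u=\partial_3b=0\big\}.
\]
For $(u,b)\in\mathscr C$ we write $(\nabla'u,b)=(1-2\cdot1_E)A$, with $E$ of finite perimeter in $\omega$ and outer normal $\nu_E$. The admissible normals are $\pm e_1$ if $a\neq0$, and all of $\mathbb S^1$ if $a=0$.

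The results of \cite{GM} rest on two further hypotheses: $(H_4)$, that $W(\xi_1,0,\xi_3)\le W(\xi)$, and $(H_5)$, that for $a=0$ the potential depends on $(\xi_1,\xi_2)$ only through its norm. Under these, the $\Gamma$-limit is found in \cite{GM} when $h/\eps\to\gamma<\infty$. When $h/\eps\to\infty$ and $A=a\otimes(e_1+\lambda e_3)$, it is bounded above and below up to a constant factor, and identified if $p=2$, $\lambda=0$ and $W$ is even in $\xi_3$. For the remaining wells rigidity is expected there. It is proved when $a=0$ and $\eps\le Ch^p$, and for a family of strongly incompatible diagonal wells. We settle all these cases under $(H_1)$--$(H_3')$ alone.

For an admissible normal $\nu$ let $S^\ell_\nu:=\{x'\in\R^2:|x'\cdot\nu^\perp|<\ell/2\}$, and define
\begin{align*}
K_\gamma(\nu)&:=\inf\frac1{\gamma\ell}\int_{S_\nu^\ell\times\gamma I}W(\nabla v)+|\nabla^2v|^2\,dx\qquad(0<\gamma<\infty),\\
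K_0(\nu)&:=\inf\frac1\ell\int_{S^\ell_\nu}W(\nabla'v,b)+|(\nabla')^2v|^2+2|\nabla'b|^2\,dx'.
\end{align*}
The infima run over $\ell>0$ and over smooth $\ell\nu^\perp$-periodic maps $v$, respectively pairs $(v,b)$, such that $\nabla v$, respectively $(\nabla'v,b)$, equals $\pm A$ when $\pm x'\cdot\nu$ is large.

\begin{theorem}[Critical and subcritical regimes]\label{thm:fin}
Assume $(H_1)$--$(H_3')$ and \eqref{wells}. Let $h_n,\eps_n\to0^+$ with $h_n/\eps_n\to\gamma\in[0,\infty)$. Then $\mathcal F^{h_n}_{\eps_n}$ $\Gamma$-converges in $L^1$ to the functional equal to
\[
\int_{\partial^*E\cap\omega}K_\gamma(\nu_E)\,d\cH^1
\]
on $\mathscr C$ and to $+\infty$ elsewhere. The density $K_\gamma$ is even and lies between two positive constants. In particular, for $a\ne0$ the limit is $K_\gamma(e_1)\Per(E,\omega)$.
\end{theorem}

The third regime involves the bulk problem. Let $W$ be defined on $\R^{d\times N}$, with wells $\pm a\otimes\nu\ne0$ and $|\nu|=1$. Use orthonormal coordinates $x=(y,t)$ with $t=x\cdot\nu$, and let $Q':=I^{N-1}$, $Q:=I^N$. Set
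\begin{align*}
K^\star&:=\inf\big\{\liminf_n\mathbf E_{\eps_n}(\mathbf u_n,Q):\eps_n\to0^+,\ \mathbf u_n\to|t|a\text{ in }L^1(Q)\big\},\\
\Kp&:=\inf\ \ell^{1-N}\int_{\ell Q'\times\R}W(\nabla v)+|\nabla^2v|^2\,dx,
\end{align*}
the latter over $\ell>0$ and smooth $v$ which are $\ell$-periodic in each $y_i$ and have $\nabla v=\pm a\otimes\nu$ when $\pm t$ is large.

\begin{theorem}[Supercritical regime]\label{thm:sup}
Assume $(H_1)$--$(H_3')$ and \eqref{wells}. Let $h_n,\eps_n\to0^+$ with $h_n/\eps_n\to\infty$. Define
\[
K_\infty:=\begin{cases}\sqrt{1+\lambda^2}\,\Kp&\text{if }A=a\otimes(e_1+\lambda e_3)\text{ for some }\lambda\in\R,\\+\infty&\text{otherwise.}\end{cases}
\]
Then $\mathcal F^{h_n}_{\eps_n}$ $\Gamma$-converges in $L^1$ to the functional equal to $K_\infty\Per(E,\omega)$ on $\mathscr C$, with $\infty\cdot0=0$, and to $+\infty$ elsewhere. If $K_\infty=+\infty$, every sequence with bounded energy has a subsequence along which $\nabla_{h_n}u_n$ converges in $L^p$ to $A$ or to $-A$.
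\end{theorem}

\begin{theorem}[Bulk bodies]\label{thm:bulk}
Let $N\ge2$, $d\ge1$, and let $W:\R^{d\times N}\to[0,\infty)$ be continuous and satisfy $(H_2)$ and $(H_3')$ with wells $\pm A=\pm a\otimes\nu\neq0$. Then $K^\star=\Kp$. For $\mathscr B$ bounded, open and convex, $\mathbf E_\eps(\cdot,\mathscr B)$ $\Gamma$-converges in $L^1$ to the functional equal to $\Kp\cH^{N-1}(J_{\nabla\mathbf u})$ if $\nabla\mathbf u\in BV(\mathscr B;\{\pm A\})$ and to $+\infty$ otherwise.
\end{theorem}

We do not remove the non-degeneracy condition $(H_3')$. As in \cite{GM} we work in convex domains, while \cite{CFL} treats more general ones.

All three theorems depend on making an optimal sequence periodic along the interface. Interpolating linearly between two maps whose interfaces lie at different heights creates a thick region where the gradient is far from both wells. Reflection avoids this, but it needs a symmetric $W$. We truncate the component of the map along $a$ between two barriers, which keeps its gradient near the wells. The truncation creates new interfaces, and we must show that their area is small. This follows from the lower bound itself: every wide column crossing the interface costs almost $K^\star$ per unit area, so most columns of an optimal sequence contain just one transition.

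Sections 2 and 3 contain the notation and the compactness estimates. Periodicity is proved in Section 4. Theorem \ref{thm:fin} is proved in Section 5, and Theorems \ref{thm:sup} and \ref{thm:bulk} in Section 6.

\section{Preliminaries}

We refer to \cite{AFP} for functions of bounded variation. We write $B_r(x)$ for balls of $\R^N$, $B'_r$ for centered balls of $\R^{N-1}$, $f_O$ for the mean of $f$ over $O$, and $\osc(f,O):=\int_O|f-f_O|$. We use the following result.

\begin{theorem}[\cite{GM}]\label{thm:GM}
Assume $(H_1)$, $(H_2)$ and \eqref{wells}. If $h_n,\eps_n\to0^+$ and $\sup_nF^{h_n}_{\eps_n}(u_n)<\infty$, then along a subsequence $u_n-(u_n)_\Omega\to u$ in $W^{1,p}$ and $\frac1{h_n}\partial_3u_n\to b$ in $L^p$, with $(u,b)\in\mathscr C$. If $a\ne0$, every $(u,b)\in\mathscr C$ depends only on $x_1$, and its interfaces $\{x_1=\alpha_i\}\cap\omega$ are locally finite in $\omega$.
\end{theorem}

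By $(H_2)$ and $(H_3')$ there is $q\geq1$ such that, for all $M\ge1$ and $\delta>0$,
\begin{equation}\label{G}
\begin{gathered}
G(r+r')\le C(G(r)+G(r')),\qquad G(Mr)\le CM^qG(r),\\
G(r)\le C_Mr\ \text{ for }r\le M,\qquad r^2\le\delta+C_\delta G(r).
\end{gathered}
\end{equation}
Jensen's inequality along coordinate segments gives, on a cube $O$ of side $r$,
\begin{equation}\label{poinc}
\int_OG(|f-f_O|/r)\le C\int_OG(|\nabla f|).
\end{equation}
On an interval, $f_O$ may be replaced by $0$ if $f$ vanishes at an endpoint.

We treat all the problems at once, in variables where $\eps=1$. Fix $N\ge2$, $d\ge1$, $\gamma\in[0,\infty)$, and a continuous $W$ on $\R^{d\times(N+1)}$ satisfying $(H_2)$ and $(H_3')$ with wells $\pm A=\pm(A',z)\ne0$. A \emph{configuration} on an open set $O\subset\R^N$ is a pair $U=(u,b)$ of $\R^d$-valued functions of $(x,s)\in O\times I$, locally of class $H^2$ and $H^1$ respectively, such that $\partial_su=\gamma b$. If $\gamma=0$ we also require $\partial_sb=0$. With $\nabla=\nabla_x$, set
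\[
DU:=(\nabla u,b),\qquad|D^2U|^2:=|\nabla^2u|^2+2|\nabla b|^2+\gamma^{-2}|\partial_sb|^2,
\]
where the last term is absent for $\gamma=0$, and
\begin{gather*}
e_U(x):=\int_IW(DU)+|D^2U|^2\,ds,\qquad\cE(U,O):=\int_Oe_U\,dx,\\
\cN(U,O):=\int_{O\times I}G(|DU|)+|D^2U|^2\,dx\,ds.
\end{gather*}
The \emph{bulk model} is obtained by deleting $b$, $z$ and $s$. Everything in Sections 2--4 holds for it with the same proofs. Constants $C$ depend only on $W$, $\gamma$ and the dimensions, unless a subscript indicates otherwise.

Up to a constant in the first component, the pure phases are $\pm U_A$, where $U_A:=(A'x+\gamma sz,z)$. By \eqref{G},
\begin{equation}\label{tri}
\cE(U+X,O)\le C\cE(U,O)+C\cN(X,O),\qquad\cN(X+X',O)\le C\cN(X,O)+C\cN(X',O).
\end{equation}
If $X=(X^1,X^2)$ is a configuration and $0\le\zeta(x)\le1$ is smooth, then $\zeta X$ is a configuration and
\begin{equation}\label{prod}
|D(\zeta X)|\le|DX|+|\nabla\zeta||X^1|,\qquad|D^2(\zeta X)|\le C\big(|D^2X|+|\nabla\zeta||DX|+|\nabla^2\zeta||X^1|\big).
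\end{equation}
Finally, the \emph{point reflection} $(-u(-x,-s),b(-x,-s))$ of $U$ has gradient $DU(-x,-s)$ and energy density $e_U(-x)$.

\section{Compactness}

The \emph{phase function} of a configuration is
\[
\chi_U(x):=\psi\Big(|A|^{-2}\int_IDU(x,s):A\,ds\Big),\qquad\psi(r):=\max\{-1,\min\{1,2r\}\}.
\]
The next lemma is a version of the Modica--Mortola estimate.

\begin{lemma}\label{lem:phase}
There is $C_0$ such that, almost everywhere,
\[
\int_IG(|DU-\chi_UA|)\,ds+1_{\{|\chi_U|<1\}}+|\nabla\chi_U|\le C_0\,e_U.
\]
\end{lemma}

\begin{proof}
We have $|\partial_sDU|\le\gamma|D^2U|$. Hence, if $e_U(x)\le c_0$ with $c_0$ small, $DU(x,\cdot)$ stays within $|A|/2$ of one well. Then $|\chi_U(x)|=1$ and $|DU-\chi_UA|=\dist(DU,\{\pm A\})$. If $e_U(x)>c_0$, the first two terms are at most $C(1+e_U)\le Ce_U$. Lastly $|\nabla\chi_U|\le Ce_U^{1/2}1_{\{|\chi_U|<1\}}\le Ce_U$, since $e_U>c_0$ on $\{|\chi_U|<1\}$.
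\end{proof}

\begin{lemma}\label{lem:comp}
Let $O$ be bounded, open and convex, $R_n\to\infty$, and $\cE(U_n,R_nO)\le CR_n^{N-1}$. Along a subsequence, $\chi_{U_n}(R_n\cdot)\to\chi\in BV(O;\{\pm1\})$ and $DU_n(R_n\cdot,\cdot)\to\chi A$ in $L^1$, and
\[
|D\chi|(O)\le C_0\liminf_nR_n^{1-N}\cE(U_n,R_nO).
\]
If $A'=a\otimes\nu\ne0$, then $\chi$ depends only on $x\cdot\nu$. If $\operatorname{rank}A'\ge2$, then $\chi$ is constant.
\end{lemma}

\begin{proof}
The first assertions follow from Lemma \ref{lem:phase}, \eqref{G} and compactness in $BV$. The field $\chi A'$ is a limit of gradients, hence curl free. So $D\chi$ is parallel to every nonzero row of $A'$.
\end{proof}

\section{Periodicity of optimal profiles}

In this section $A'=a\otimes\nu$, where $a=0$ is allowed. We use coordinates $x=(y,t)$ in which $\nu=e_N$, and define
\[
K^\star:=\inf\big\{\liminf_nR_n^{1-N}\cE(U_n,R_nQ):R_n\to\infty,\ \chi_{U_n}(R_n\cdot)\to\sgn t\text{ in }L^1(Q)\big\}.
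\]
In the bulk model this is the constant of the introduction, by Lemma \ref{lem:comp} and Poincar\'e's inequality. A \emph{profile} is a configuration $P$ on $\R^N$ which is $\ell$-periodic in each $y_i$ for some $\ell>0$ and has $DP=\pm A$ when $\pm t$ is large. Its \emph{cost} is $\ell^{1-N}\cE(P,\ell Q'\times\R)$, and $K$ denotes the infimum of all costs. Testing with $U_n=P$ and using Lemma \ref{lem:comp}, we get $2/C_0\le K^\star\le K<\infty$.

\begin{theorem}\label{thm:per}
$K^\star=K$.
\end{theorem}

The next lemma shows that $K=\Kp$ in the bulk model, and that $K=K_\gamma(\nu)$ when $N=2$ and $d=3$.

\begin{lemma}\label{lem:smooth}
The infimum $K$ is unchanged if one uses only profiles which are smooth on $\R^N\times\bar I$ and equal to $(\sgn t)U_A$ for large $|t|$.
\end{lemma}

\begin{proof}
For $\kappa<1$, the profile $(\kappa^{-1}u(\kappa x,\kappa s),b(\kappa x,\kappa s))$ is defined for $s\in I/\kappa$ and costs at most $\kappa^{-2}$ times as much as $(u,b)$. The costs of its mollifications converge to its cost, by $(H_2)$ and the continuity of $W$. The smooth profile so obtained equals $\pm U_A+(c_\pm,0)$ for $\pm t$ large. Cutting off the constants $c_\pm$ on $M<|t|<2M$ adds at most $CMG(|c_\pm|/M)+C|c_\pm|^2M^{-3}$ to the cost, and this tends to $0$ as $M\to\infty$.
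\end{proof}

\subsection{Lower bounds and matching in the normal direction}

\begin{lemma}\label{lem:flat}
Let $\Sigma\subset O$ be relatively open in $\{t=t_0\}$. Suppose that $R_n\to\infty$ and $\chi_{U_n}(R_n\cdot)\to\chi$ in $L^1(O)$, where $\chi=\sgn(t-t_0)$ or $\chi=-\sgn(t-t_0)$ near $\Sigma$. Then $\liminf_nR_n^{1-N}\cE(U_n,R_nO)\ge K^\star\cH^{N-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Exhaust $\Sigma$ by the middle sections of finitely many small disjoint cubes. In each cube apply the definition of $K^\star$, after a translation and possibly a point reflection.
\end{proof}

It follows that $K^\star$ does not depend on the choice of the axes $y_i$.

\begin{lemma}\label{lem:col}
Let $a\ne0$. There are numbers $K_L\to K^\star$, as $L\to\infty$, with the following property. If $U$ is a configuration on $LQ'\times\R$ with $DU=\pm A$ for $\pm t$ large, then for some $\tau\in\R$,
\[
\cE\big(U,LQ'\times(\tau-L,\tau+L)\big)\ge K_LL^{N-1}.
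\]
\end{lemma}

\begin{proof}
By continuity, $\chi_U$ has mean zero on $LQ+\tau e_N$ for some $\tau$, and we may assume $\tau=0$. If the lemma fails, there are $L_n\to\infty$ and such configurations $U_n$ with $\lim_nL_n^{1-N}\cE(U_n,L_nO)<K^\star$, where $O=Q'\times(-1,1)$. The limit $\chi$ given by Lemma \ref{lem:comp} depends only on $t$ and has mean zero on $Q$. So it jumps across a whole section of $O$, which contradicts Lemma \ref{lem:flat}.
\end{proof}

The following two-step matching is adapted from \cite[Proposition 6.2]{CFL} and \cite{GM}.

\begin{lemma}\label{lem:vert}
There are $R_n,T_n\to\infty$ with $T_n/R_n\to0$, and configurations $U_n$ on $R_nQ'\times\R$, such that $DU_n=\pm A$ for $\pm t\ge T_n$ and $\cE(U_n,R_nQ'\times\R)\le(K^\star+o(1))R_n^{N-1}$.
\end{lemma}

\begin{proof}
A diagonal argument gives a sequence attaining $K^\star$. We drop the index $n$ and fix $\delta\in(0,\frac14)$. By Lemma \ref{lem:flat}, the energy in $RQ'\times(\delta R,2\delta R)$ is $o(R^{N-1})$. The integral of $|\chi_U-1|$ over this set is $o(R^N)$. Hence it contains a layer $\Sigma=RQ'\times(t_0,t_0+1)$ with
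\[
\cE(U,\Sigma)=o(R^{N-2}),\qquad\int_\Sigma|\chi_U-1|=o(R^{N-1}).
\]
By Lemma \ref{lem:phase}, $\cN(U-U_A,\Sigma)=o(R^{N-1})$.

Let $\hat u(y)$ be the mean of the first component of $U-U_A$ over $(t,s)\in(t_0,t_0+1)\times I$, and let $c$ be the mean of $\hat u$. Since $|\nabla_yu|\le\dist(DU,\{\pm A\})$, Jensen's inequality gives
\[
\int_{RQ'}G(|\nabla\hat u|)+|\nabla^2\hat u|^2\,dy\le C\cE(U,\Sigma)=o(R^{N-2}).
\]
Let $\vartheta(t)$ be a cut-off at scale $\delta R$, equal to $1$ for $t\le2\delta R$ and to $0$ for $t\ge3\delta R$. Put $V:=U_A+(c+\vartheta(\hat u-c),0)$. By \eqref{G} and \eqref{poinc},
\[
\cN\big(V-U_A,RQ'\times(t_0,\infty)\big)\le C_\delta R\,\cE(U,\Sigma)+C_\delta R^{N-2}=o(R^{N-1}).
\]
So $X:=U-V$ satisfies $\cN(X,\Sigma)=o(R^{N-1})$. Its first component has mean zero in $(t,s)$ for each $y$, and $|\partial_sX^1|\le\gamma|DX|$. By \eqref{poinc} and the last inequality in \eqref{G},
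\[
\int_{\Sigma\times I}G(|X^1|)+|X^1|^2+|DX|^2=o(R^{N-1}).
\]
Let $\zeta(t)$ be a cut-off passing from $1$ to $0$ in $(t_0,t_0+1)$. By \eqref{tri} and \eqref{prod}, replacing $U$ with $V+\zeta X$ on $\{t>t_0\}$ adds $o(R^{N-1})$ to the energy. We do the same for $t<0$, and conclude by a diagonal argument as $\delta\to0$.
\end{proof}

\subsection{Lifting a scalar laminate}
Fix a smooth radial mollifier $\rho$ supported in $B_1(0)$. Given scalar functions $w\in W^{1,1}_{\rm loc}$ and $\theta$ with $|\theta|\le1$, define the configuration
\[
\cL(w,\theta):=\big((\rho*w)a+\gamma s(\rho*\theta)z,\ (\rho*\theta)z\big).
\]
The map $\cL$ is linear and $\cL(t,1)=U_A$. Given $U=(u,b)$, let $\chi:=\chi_U$ and
\begin{equation}\label{defv}
v_0:=|a|^{-2}\int_Ia\cdot u\,ds,\qquad v:=\rho*v_0,\qquad Y:=U-\cL(v,\chi),\qquad\hat e(x):=\cE(U,B_3(x)).
\end{equation}
By Lemma \ref{lem:phase},
\begin{equation}\label{defr}
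\nabla v_0=\chi e_N+r,\qquad G(|r|)+|\nabla^2v_0|^2\le Ce_U.
\end{equation}
When $a=0$, the functions $w$, $v_0$, $v$ play no role, and all terms containing them are to be omitted.

\begin{lemma}\label{lem:lift}
{\rm(i)} With $B:=B_1(x)$,
\[
e_{\cL(w,\theta)}(x)\le C\Big(\int_BG(|\nabla w-\theta e_N|)+\osc(\nabla w,B)^2+\min_{\kappa=\pm1}\int_B|\theta-\kappa|\Big).
\]
{\rm(ii)} If $U$ is defined on $B_3(x)$, then
\[
\min_{\kappa=\pm1}\int_{B_3(x)}|\chi-\kappa|+\int_{B_2(x)}\big(G(|\nabla v-\chi e_N|)+|\nabla^2v|^2\big)+\cN(Y,B_1(x))\le C\hat e(x).
\]
\end{lemma}

\begin{proof}
For $\kappa=\pm1$, the configuration $X:=\cL(w,\theta)-\kappa U_A=\cL(w-\kappa t,\theta-\kappa)$ satisfies, at $x$,
\begin{equation}\label{liftpt}
|DX|\le C\int_B\big(|\nabla w-\theta e_N|+|\theta-\kappa|\big),\qquad|D^2X|\le C\osc(\nabla w,B)+C\int_B|\theta-\kappa|.
\end{equation}
Since $\theta$ is bounded, (i) follows from \eqref{G} and Jensen's inequality.

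By Lemma \ref{lem:phase} and Poincar\'e's inequality, $\osc(\chi,B_3(x))+\int_{B_3(x)}(1-|\chi|)\le C\hat e(x)$. So $\int_{B_3(x)}|\chi-\kappa|\le C\hat e(x)$ for a suitable sign $\kappa$. The bounds on $v$ follow from \eqref{defr}, because $\nabla v-\chi e_N=\rho*r+(\rho*(\chi-\kappa)-(\chi-\kappa))e_N$. Lemma \ref{lem:phase} gives $\cN(U-\kappa U_A,B_1(x))\le C\hat e(x)$, and \eqref{liftpt} gives the same bound for $\cL(v,\chi)-\kappa U_A$. Subtracting yields the bound on $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}
Take the sequence of Lemma \ref{lem:vert}, drop the index $n$, and use the notation \eqref{defv}. Fix a large $L$. We denote by $\eta$ any nonnegative quantity with $\limsup_{L\to\infty}\limsup_{n\to\infty}\eta=0$. Set
\[
\ell:=R-2T,\qquad O:=(R-T)Q'\times\R.
\]
Choose $\varphi\in C_c^\infty((R-4T)Q';[0,1])$ with $\varphi=1$ on $(R-6T)Q'$ and $|\nabla^k\varphi|\le CT^{-k}$ for $k=1,2$. We assume $a\ne0$ until Step 6.

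\step{1 (most columns contain one transition)}
Place in $(R-8T)Q'$ a maximal grid of disjoint cubes $q_j^+$ of side $L+12$. Let $q_j$ be the concentric cubes of side $L$, so that $\sum_j|q_j|\ge(1-\eta)R^{N-1}$. Lemma \ref{lem:col} gives heights $\tau_j$ with $\cE(U,q_j\times(\tau_j-L,\tau_j+L))\ge K_LL^{N-1}$. The excesses
\[
X_j:=\cE(U,q_j^+\times\R)-K_LL^{N-1}
\]
are therefore nonnegative, and $\sum_jX_j\le\eta R^{N-1}$. Call $j$ \emph{good} if $X_j\le L^{N-1}/C_0$, and let $\cG$ be the union of the good $q_j$. By Chebyshev's inequality, $|RQ'\setminus\cG|\le\eta R^{N-1}$. Since the energy in $\cG\times\R$ is at least $K_L|\cG|$, we obtain
\begin{equation}\label{bad}
|RQ'\setminus\cG|+\cE\big(U,(RQ'\setminus\cG)\times\R\big)\le\eta R^{N-1}.
\end{equation}

Let $j$ be good, and let $\bar\chi(t)$ be the mean of $\chi(\cdot,t)$ over $q_j^+$. The energy in $q_j^+\times\{|t-\tau_j|>L\}$ is at most $X_j$. By Lemma \ref{lem:phase}, the variation of $\bar\chi$ on $\{|t-\tau_j|>L\}$ is at most $1$. As $\bar\chi(\pm\infty)=\pm1$, it follows that $\bar\chi(t)\sgn(t-\tau_j)\ge0$ on this set. There we thus have
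\[
|\chi-\sgn(t-\tau_j)|\le2|\chi-\bar\chi|+2\cdot1_{\{|\chi|<1\}}.
\]
Poincar\'e's inequality in $y$ and Lemma \ref{lem:phase} now give
\begin{equation}\label{single}
\int_{q_j^+\times\R}|\chi-\sgn(t-\tau_j)|\le C_L.
\end{equation}

\step{2 (comparison with a flat interface)}
Define $r_*$ by $G(r_*)=1/T$, and put $\Lambda_0:=Tr_*$. Then $r_*\to0$, and $\Lambda_0\ge1/C$ by \eqref{G}. Convexity gives $\sigma\le r_*+\Lambda_0G(\sigma)$ for every $\sigma\ge0$. The field $r$ of \eqref{defr} vanishes for $|t|\ge T$, so for every measurable $S'\subset RQ'$,
\begin{equation}\label{rL1}
\int_{S'\times\R}|r|\le C\Lambda_0\big(|S'|+\cE(U,S'\times\R)\big).
\end{equation}

For $\pm t\ge T+1$ we have $v=\pm t+c_\pm$, with constants $c_\pm$. Let
\[
\tau_0:=\frac{c_--c_+}2,\qquad g(t):=|t-\tau_0|+\frac{c_++c_-}2,\qquad\chi_0:=\sgn(t-\tau_0),\qquad f:=v-g.
\]
Integrating $\partial_tv$ over $O\cap\{|t|<T+1\}$ and using \eqref{rL1} gives $2|\tau_0|\le2T+2+C\Lambda_0$. Hence $|\tau_0|<2T$ for large $n$, and
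\begin{equation}\label{far}
f=0\quad\text{and}\quad\chi=\chi_0\qquad\text{for }|t|\ge2T.
\end{equation}

If $j$ is good and $y\in q_j+B_5'$, then \eqref{single} and \eqref{rL1} give
\[
\int_\R|\partial_tv(y,t)-\sgn(t-\tau_j)|\,dt\le C_L\Lambda_0.
\]
Since $\int_\R\partial_tf\,dt=0$, this forces $|\tau_j-\tau_0|\le C_L\Lambda_0$. Then $\int_\R|\partial_tf|\,dt\le C_L\Lambda_0$, so that
\begin{equation}\label{fsmall}
|f|\le C_L\Lambda_0\qquad\text{on }(\cG+B_5')\times\R.
\end{equation}

Choose $M=M_n\to\infty$ so slowly that $Mr_*\le1$ and $M^qT/R\to0$. Put $\Lambda:=M\Lambda_0$ and $\tilde f:=\max\{-2\Lambda,\min\{f,2\Lambda\}\}$. We have $\nabla f=(\rho*\chi-\chi_0)e_N+\rho*r$. Moreover $|\rho*\chi-\chi_0|=-\chi_0(\rho*\chi-\chi_0)$, because $|\rho*\chi|\le1$. Therefore
\[
|\nabla\tilde f|\le-\chi_0\,\partial_t\tilde f+2|\rho*r|\qquad\text{a.e. in }O.
\]
The integral in $t$ of the first term on the right is $2\tilde f(y,\tau_0)$. By \eqref{bad}, \eqref{rL1} and \eqref{fsmall},
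\begin{equation}\label{TV}
\frac1\Lambda\int_O|\nabla\tilde f|\le4|RQ'\setminus\cG|+\frac{C_L}MR^{N-1}\le\eta R^{N-1}.
\end{equation}

\step{3 (truncation)}
Fix $\vartheta\in C_c^\infty((-3,3);[0,1])$ with $\vartheta=1$ on $[-2,2]$, and let
\[
\phi(y,t):=5\Lambda(1-\varphi(y))\,\vartheta(t/T).
\]
Then $|\nabla\phi|\le C\Lambda/T=CMr_*\le C$ and $|\nabla^2\phi|\le C/T$. The support of $\phi$ in $O$ has measure at most $CT^2R^{N-2}$. Hence
\begin{equation}\label{phi}
\int_OG(|\nabla\phi|)+\Lambda^{-1}|\nabla\phi|+|\nabla^2\phi|\le CM^qTR^{N-2}=o(R^{N-1}).
\end{equation}
For $\mu_1,\mu_2\in(\Lambda,2\Lambda)$ consider the sets
\[
S_1:=\{f>-\mu_1\},\qquad S_2:=\{\max\{f,-\mu_1\}+\phi<\mu_2\},\qquad S:=S_1\cap S_2.
\]
They do not change if $f$ is replaced by $\tilde f$. By the coarea formula, \eqref{TV} and \eqref{phi}, we can choose first $\mu_1$ and then $\mu_2$ so that
\begin{equation}\label{per}
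\Per(S_1,O)+\Per(S_2,O)\le\eta R^{N-1}.
\end{equation}
Define
\[
w:=g+\min\big\{\max\{f,-\mu_1\},\,\mu_2-\phi\big\},\qquad\theta:=1_S\chi+1_{S^c}\chi_0.
\]
Almost everywhere,
\begin{equation}\label{gradw}
\nabla w=1_S\nabla v+1_{S^c}\chi_0e_N-1_{S_2^c}\nabla\phi.
\end{equation}
For large $n$ the pair $(w,\theta)$ has the following properties.
\begin{itemize}
\item[(a)] It equals $(v,\chi)$ on $(\cG+B_5')\times\R$ and on $\{|t|\ge3T\}$.
\item[(b)] It depends only on $t$ when $y\notin(R-4T)Q'$.
\end{itemize}
Indeed, on the sets in (a) we have $\phi=0$ and $|f|<\Lambda$, by \eqref{far} and \eqref{fsmall}. In (b), $\phi$ depends only on $t$, and $(w,\theta)=(g+\min\{0,\mu_2-\phi\},\chi_0)$. For $|t|\ge2T$ this follows from \eqref{far}. For $|t|\le2T$ it follows from $\mu_2-\phi<-3\Lambda<-\mu_1$.

\step{4 (energy of the truncation)}
Let $\cB:=\ell Q'\setminus(\cG+B_4')$. We claim that
\begin{equation}\label{liften}
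\cE\big(\cL(w,\theta),\cB\times\R\big)\le\eta R^{N-1}.
\end{equation}
For $x=(y,t)\in\cB\times\R$ put $B:=B_1(x)$ and
\[
\pi(x):=\min\{1,\Per(S_1,B)+\Per(S_2,B)\},\qquad\iota(x):=1_{\{|t-\tau_0|<1\}}.
\]
By Poincar\'e's inequality in $BV$, the quantities $\osc(1_S,B)$, $\osc(1_{S_2},B)$ and $\min\{|B\cap S|,|B\setminus S|\}$ are at most $C\pi(x)$. Thus, on $B$, $\theta$ differs from one of $\chi$, $\chi_0$ on a set of measure at most $C\pi(x)$. With \eqref{gradw} and Lemma \ref{lem:lift}(ii), this gives
\[
\min_{\kappa=\pm1}\int_B|\theta-\kappa|\le C(\hat e+\pi+\iota),\qquad\int_BG(|\nabla w-\theta e_N|)\le C\hat e+C\int_BG(|\nabla\phi|).
\]
Next apply the inequality
\[
\osc(1_{S'}F,B)\le2\osc(F,B)+2|F_B|\osc(1_{S'},B),
\]
valid for any set $S'$ and field $F$, to the three terms of \eqref{gradw}. For the first term, Lemma \ref{lem:lift}(ii) and \eqref{G} give $\osc(\nabla v,B)^2\le C\hat e$ and $|(\nabla v)_B|^2\le C(1+\hat e)$. The other two terms are bounded. As $\pi\le1$, we find
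\[
\osc(\nabla w,B)^2\le C\Big(\hat e+\pi+\iota+\int_B|\nabla^2\phi|\Big).
\]
We insert these bounds in Lemma \ref{lem:lift}(i) and integrate over $\cB\times\R$. Since $\cB+B_4'$ does not meet $\cG$, the claim follows from \eqref{bad}, \eqref{phi} and \eqref{per}.

\step{5 (the periodic competitor)}
For $\pm t\ge T+2$ we have $DY=0$, so $Y$ is constant on each of these two regions. Let $Z$ be the mean of $Y$ over $y\in\ell Q'$. It is a configuration independent of $y$, and $X:=Y-Z$ vanishes for $|t|\ge T+2$. Set
\[
P:=\cL(w,\theta)+Z+\varphi X\qquad\text{on }\ell Q'\times\R.
\]
By (b), $P$ does not depend on $y$ outside $(R-3T)Q'\times\R$, so it extends $\ell$-periodically. By (a), $DP=\pm A$ for $\pm t\ge3T+1$, and $P=U$ on $(\cG+B_4')\times\R$. In particular $P$ is a profile.

Lemma \ref{lem:lift}(ii), Fubini's theorem and \eqref{bad} give
\[
\cN(Y,\cB\times\R)\le\eta R^{N-1},\qquad\cN(Y,\ell Q'\times\R)\le CR^{N-1}.
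\]
By Jensen's inequality, the second bound implies $\cN(Z,\cB\times\R)\le C|\cB|$. Now apply \eqref{poinc} in the variable $t$ to $X^1$, and then \eqref{prod} and \eqref{G}. We obtain
\[
\cN(\varphi X,\cB\times\R)\le C\cN(X,\cB\times\R)+C|\cB|\le\eta R^{N-1}.
\]
By \eqref{tri} and \eqref{liften}, $\cE(P,\cB\times\R)\le\eta R^{N-1}$. Consequently
\[
K\ell^{N-1}\le\cE(U,RQ'\times\R)+\eta R^{N-1}\le(K^\star+\eta)R^{N-1}.
\]
Since $\ell/R\to1$, letting $n\to\infty$ and then $L\to\infty$ gives $K\le K^\star$.

\step{6 (the case $a=0$)}
Take $\cG:=(R-8T)Q'$. Then \eqref{bad} holds, by Lemma \ref{lem:flat} applied to $(1-\delta)Q$ for arbitrary $\delta>0$. Let $\theta:=\chi$ on $(R-4T)Q'\times\R$, and $\theta:=\sgn t$ elsewhere. Properties (a) and (b) hold for $\theta$. Moreover, $\min_\kappa\int_{B_1(x)}|\theta-\kappa|\le C\hat e(x)$, except possibly when $|t|<1$, or when $|t|<T+1$ and $y$ is within distance $1$ of $\partial((R-4T)Q')$. The exceptional points of $\cB\times\R$ have measure at most $2|\cB|+CTR^{N-2}$. So \eqref{liften} holds, and Step 5 applies unchanged.\qed

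\section{$\Gamma$-convergence in the critical and subcritical regimes}

We now take $N=2$, $d=3$, and prove Theorem \ref{thm:fin}. The point reflection shows that $K_\gamma$ is even, and we saw that $K_\gamma\ge2/C_0$. If $a=0$, rotating a smooth profile gives a profile for the rotated normal, with cost depending continuously on the rotation. Thus $K_\gamma$ is bounded and upper semicontinuous on $\mathbb S^1$.

If $\gamma>0$, replacing $\eps_n$ by $h_n/\gamma$ changes the energy by a factor tending to $1$. So we may assume $h_n=\gamma\eps_n$. Then $u_n$ corresponds to the configuration
\begin{equation}\label{scale}
U_n(x',s):=\big(\eps_n^{-1}u_n,\ h_n^{-1}\partial_3u_n\big)(\eps_nx',s),\qquad\text{with}\quad F^{h_n}_{\eps_n}(u_n)=\eps_n\cE(U_n,\omega/\eps_n).
\end{equation}

\subsection{The $\Gamma$-$\liminf$ inequality}

\begin{proposition}\label{prop:liminf}
Let $(u,b)\in\mathscr C$ and $\chi_{U_n}(\cdot/\eps_n)\to1-2\cdot1_E$ in $L^1(\omega)$. Then
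\[
\liminf_n\eps_n\cE(U_n,\omega/\eps_n)\ge\int_{\partial^*E\cap\omega}K_\gamma(\nu_E)\,d\cH^1.
\]
\end{proposition}

\begin{proof}
We use the blow-up method of \cite{FM}, as in \cite{GM}. We may assume that the liminf is a finite limit and that the measures $\eps_n^{-1}e_{U_n}(x'/\eps_n)\,dx'$ converge weakly* to some $\mu$. Let $Q_\nu$ be the centered unit square with two sides orthogonal to $\nu$. At $\cH^1$-a.e.\ $x_0\in\partial^*E\cap\omega$, with $\nu=\nu_E(x_0)$, the density of $\mu$ with respect to $\cH^1\llcorner\partial^*E$ is $\lim_{r\to0}\mu(x_0+rQ_\nu)/r$; see \cite[Proposition 2.2]{AD}. Also $1-2\cdot1_E(x_0+rx')\to\sgn(x'\cdot\nu)$ in $L^1(Q_\nu)$.

Choose $r_k\to0$ with $\mu(\partial(x_0+r_kQ_\nu))=0$, and then $n_k\to\infty$ fast enough. The translates $U_{n_k}(x_0/\eps_{n_k}+\cdot,\cdot)$ are admissible for $K^\star$, with $R_k=r_k/\eps_{n_k}$, and their normalized energies converge to this density. By Theorem \ref{thm:per}, the density is at least $K_\gamma(\nu)$.
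\end{proof}

Let $(u_n,b_n)\to(u,b)$ in $L^1$ with $\mathcal F^{h_n}_{\eps_n}(u_n,b_n)$ bounded. By Theorem \ref{thm:GM}, $(u,b)\in\mathscr C$ and $\nabla_{h_n}u_n\to(\nabla'u,b)$ in $L^p$. For $\gamma>0$, the lower bound follows from \eqref{scale} and Proposition \ref{prop:liminf}. For $\gamma=0$, consider the slices $U_n^{x_3}(x'):=(\eps_n^{-1}u_n,b_n)(\eps_nx',x_3)$, which are configurations with parameter $0$ for a.e.\ $x_3$. Discarding $\partial_{33}^2u_n$ gives
\[
F^{h_n}_{\eps_n}(u_n)\ge\int_I\eps_n\cE(U_n^{x_3},\omega/\eps_n)\,dx_3.
\]
Along a subsequence, Proposition \ref{prop:liminf} applies to almost every slice. Fatou's lemma concludes the proof.

\subsection{The $\Gamma$-$\limsup$ inequality}\label{ss:limsup}
The $\Gamma$-$\limsup$ is lower semicontinuous in $L^1$, so it suffices to treat a class which is dense in energy. Fix $\delta>0$. For each normal $\nu$ that occurs, choose a profile $P_\nu$ as in Lemma \ref{lem:smooth}, with cost at most $K_\gamma(\nu)+\delta$.

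\step{1 (the case $a\neq0$)}
We may assume that there are finitely many interfaces $\{x_1=\alpha_i\}$. Indeed, it suffices to keep those with $\alpha_i$ in a large compact part of the projection of $\omega$, and to continue $(u,b)$ by pure phases. Near each line $\{x_1=\alpha_i/\eps_n\}$, the pair
\[
\big(\eps_n^{-1}u(\eps_nx')+\gamma s\,b(\eps_nx'),\ b(\eps_nx')\big)
\]
is a translate of $\sgn(x'\cdot\nu)U_A$ plus a constant, with $\nu=\pm e_1$. Replace it there by the same translate of $P_\nu$ plus the same constant. Call the result $U_n$.

\step{2 (the case $a=0$)}
Here $u$ is constant, say $u=0$. There are polygons $E_k$ with $1_{E_k}\to1_E$ in $L^1(\omega)$, $\Per(E_k,\omega)\to\Per(E,\omega)$ and $\cH^1(\partial E_k\cap\partial\omega)=0$; see \cite{Bal}. Apply Reshetnyak's continuity theorem \cite{AFP} to continuous majorants of $K_\gamma$. Since $K_\gamma$ is upper semicontinuous, the limsup of the limiting energies of the $E_k$ is at most that of $E$. So we may assume that $E$ is such a polygon.

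Start from $\cL(0,1-2\cdot1_{E/\eps_n})$. Along each edge of $E/\eps_n$, in coordinates $(y,t)$ adapted to its outer normal $\nu$, add $\zeta(y)(P_\nu-\cL(0,\sgn t))$. Here $\zeta$ is a cut-off at unit scale which vanishes within distance $M$ of the endpoints and equals $1$ beyond distance $M+1$. If $M$ is large, depending only on the angles and the profiles, these corrections stay away from each other and from the other edges. Call the result $U_n$.

\step{3 (conclusion)}
In both cases $U_n=(U_n^1,U_n^2)$ is smooth. The field $DU_n$ and its derivatives are bounded uniformly in $n$, and $\eps_nU_n^1(\cdot/\eps_n,\cdot)\to u$ uniformly. We have $DU_n=(\nabla'u,b)(\eps_n\cdot)$ outside a neighborhood $\Sigma_n$ of $\partial E/\eps_n$ of fixed width. Inside $\Sigma_n$, except for a region of bounded area, the energy density is that of a translated profile. Counting periods, we get
\[
\limsup_n\eps_n\cE(U_n,\omega/\eps_n)\le\int_{\partial E\cap\omega}(K_\gamma(\nu_E)+\delta)\,d\cH^1.
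\]
For $\gamma>0$, define $u_n$ by \eqref{scale}. For $\gamma=0$, put $u_n(x):=\eps_nU_n^1(x'/\eps_n)+h_nx_3U_n^2(x'/\eps_n)$. In the latter case $\nabla_{h_n}u_n$ and $\eps_n|\nabla_{h_n}^2u_n|$ differ from $DU_n$ and $|D^2U_n|$ by $O(h_n/\eps_n)$ on $\eps_n\Sigma_n$, and agree with them elsewhere. As $|\omega\cap\eps_n\Sigma_n|=O(\eps_n)$ and $W$ is continuous, $F^{h_n}_{\eps_n}(u_n)=\eps_n\cE(U_n,\omega/\eps_n)+o(1)$. In both cases $(u_n,\frac1{h_n}\partial_3u_n)\to(u,b)$ in $L^1$. Letting $\delta\to0$ completes the proof of Theorem \ref{thm:fin}.\qed

\section{$\Gamma$-convergence in the supercritical regime}

From now on $\cE$ is the energy of the bulk model. We first complete the bulk result.

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Theorem \ref{thm:per} and Lemma \ref{lem:smooth} give $K^\star=\Kp$. By Lemma \ref{lem:comp}, a limit of maps with bounded energy has gradient $\chi(t)A$ with $\chi\in BV(\mathscr B;\{\pm1\})$. Its interfaces are locally finite in $\mathscr B$, and Lemma \ref{lem:flat} gives the lower bound. For the upper bound, reduce to finitely many interfaces and insert a profile or its point reflection at each of them, exactly as in Step 1 of Section \ref{ss:limsup}.
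\end{proof}

Now let $N=d=3$ and $R_n:=h_n/\eps_n\to\infty$. Associate with $u_n$ the map $U_n(x):=\eps_n^{-1}u_n(\eps_nx',x_3/R_n)$. For $\omega'\subset\omega$, the energy of $u_n$ in $\omega'\times I$ is
\begin{equation}\label{scale2}
F^{h_n}_{\eps_n}(u_n,\omega'\times I)=h_nR_n^{-2}\,\cE\big(U_n,(\omega'/\eps_n)\times R_nI\big).
\end{equation}

\subsection{The $\Gamma$-$\liminf$ inequality and rigidity}
For $m\ge1$ let $D_m:=mI\times I\times I$, and let $\sigma_m$ be the infimum of $\liminf_kR_k^{-2}\cE(V_k,R_kD_m)$ over all $R_k\to\infty$ and all $V_k$ such that $\chi_{V_k}$ has mean zero on $R_kQ$.

\begin{lemma}\label{lem:beam}
$\sup_m\sigma_m\ge K_\infty$.
\end{lemma}

\begin{proof}
Consider a competing sequence with bounded normalized energy. Its limit $\chi$, given by Lemma \ref{lem:comp}, is not constant on $Q$. By \eqref{wells} there are three cases.

If $A$ has rank two, this is impossible. So $\sigma_m=+\infty$.

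If $a=0$, then $\chi$ depends only on $x_3$. Thus $|D\chi|(D_m)\ge2m$, and $\sigma_m\ge2m/C_0$.

If $A=a\otimes(e_1+\lambda e_3)$, then $\chi$ depends only on $x_1+\lambda x_3$, and it jumps across a plane $\{x_1+\lambda x_3=c\}$ which meets $Q$. For $m>1+2|\lambda|$, this plane cuts $D_m$ in a rectangle of area $\sqrt{1+\lambda^2}$. Lemma \ref{lem:flat} and Theorem \ref{thm:bulk} give $\sigma_m\ge\sqrt{1+\lambda^2}\,\Kp$.
\end{proof}

Let $(u_n,\frac1{h_n}\partial_3u_n)\to(u,b)$ in $L^1$, with energies converging to a finite limit. By Theorem \ref{thm:GM}, $(u,b)\in\mathscr C$. Let $\bar\chi_n(x')$ be the mean of $\psi(|A|^{-2}\nabla_{h_n}u_n:A)$ over $(x'+h_nQ')\times I$. These functions are continuous and converge in $L^1_{\rm loc}(\omega)$ to $\chi:=1-2\cdot1_E$. After extracting a subsequence, for a.e.\ $\tau$ the slice $\chi(\cdot,\tau)$ has a finite number $k(\tau)$ of jumps and is the $L^1_{\rm loc}$ limit of $\bar\chi_n(\cdot,\tau)$. Set
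\[
g_n(\tau):=h_n^{-1}F^{h_n}_{\eps_n}\big(u_n,\Omega\cap\{|x_2-\tau|<h_n/2\}\big),\qquad\text{so that}\quad\int_\R g_n=F^{h_n}_{\eps_n}(u_n).
\]
Each jump of $\chi(\cdot,\tau)$ is a limit of zeros $\alpha_n$ of $\bar\chi_n(\cdot,\tau)$. For large $n$, the $k(\tau)$ rectangles $(\alpha_n,\tau)+h_n(mI\times I)$ are disjoint and contained in $\omega$. By \eqref{scale2} and the definition of $\sigma_m$, we get $\liminf_ng_n(\tau)\ge k(\tau)\sigma_m$. Fatou's lemma, slicing in $BV$ and Lemma \ref{lem:beam} yield
\begin{equation}\label{suplow}
\lim_nF^{h_n}_{\eps_n}(u_n)\ge K_\infty\int_{\partial^*E\cap\omega}|\nu_E\cdot e_1|\,d\cH^1.
\end{equation}
If $a\ne0$, the integral is $\Per(E,\omega)$. If $a=0$, then $K_\infty=+\infty$, and \eqref{suplow} also holds with $e_2$ in place of $e_1$, so $\Per(E,\omega)=0$. This proves the lower bound in Theorem \ref{thm:sup}. With Theorem \ref{thm:GM}, it also proves the rigidity statement.

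\subsection{The $\Gamma$-$\limsup$ inequality}
If $\Per(E,\omega)=0$, then $u_n:=u+h_nx_3b$ has zero energy. It remains to treat $A=a\otimes(e_1+\lambda e_3)$. As before we may assume that $u=\bar u(x_1)$ has finitely many interfaces $\{\alpha_i\}\times J_i$, and we extend $\bar u$ affinely to $\R$. Note that $b=\lambda\bar u'(x_1)$.

The map $\eps_n^{-1}\bar u(\eps_n(x_1+\lambda x_3))$ has gradient $\pm A$, with jumps across the planes $\{x_1+\lambda x_3=\alpha_i/\eps_n\}$. Take a profile as in Lemma \ref{lem:smooth}, with cost at most $\Kp+\delta$. Insert it, or its point reflection, in a slab of fixed width around each of these planes. This defines $U_n$, and hence $u_n$. Then $u_n\to u$ uniformly, while $\nabla_{h_n}u_n$ is bounded and equals $(\nabla'u,b)$ at distance more than $O(h_n)$ from the interfaces.

The part of the $i$-th slab lying in $(\omega/\eps_n)\times R_nI$ projects orthogonally onto its plane inside a rectangle with sides
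\[
(|J_i|+o(1))/\eps_n\qquad\text{and}\qquad\sqrt{1+\lambda^2}\,R_n+O(1).
\]
Both sides tend to infinity. Counting period cells and using \eqref{scale2}, we obtain
\[
\limsup_nF^{h_n}_{\eps_n}(u_n)\le\sqrt{1+\lambda^2}\,(\Kp+\delta)\sum_i|J_i|.
\]
Letting $\delta\to0$ completes the proof of Theorem \ref{thm:sup}.\qed

\begin{remark}
Suppose that $(H_4)$ holds and $A=a\otimes(e_1+\lambda e_3)$. Take $x_2$ as one of the tangential coordinates, and restrict a profile to a plane $\{x_2=c\}$ on which its energy is at most the average. This shows that $\Kp$ can be computed with maps independent of $x_2$. So $K_\infty$ is the constant in the upper bound of \cite{GM}, and that bound is sharp for every $p\geq2$ and every $\lambda$.
\end{remark}

\end{document}
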